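\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Behrend-Type Bounds for Roth's Theorem in Sparse Sets of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a transference principle for three term arithmetic progressions
which needs only Fourier hypotheses on the majorant and gives bounds of
Behrend's shape. It removes the logarithm lost by the methods of Green,
Helfgott--De Roton and Naslund. If a set of density $\sigma$ has all of its
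non-trivial Fourier coefficients below $\lambda\sigma^{3}$, then its
progression free subsets have relative density
$\ll\exp(-c(\log1/\lambda)^{1/22})$. For $1/3<\vartheta<1/2$, a progression
free subset of the primes $p=a^{2}+b^{2}\leq N$ with $|b|\leq p^{\vartheta}$
has relative density
\[
\alpha\ll\exp\left(-c(\log N)^{1/66}\right).
\]
\end{abstract}

\maketitle

\section{Introduction}

Call a set \emph{progression free} if it contains no triple $x,x+d,x+2d$
with $d\neq0$. Roth \cite{Roth} showed in 1953 that a progression free
subset of $\{1,\dots,N\}$ has density $O(1/\log\log N)$, and an earlier
construction of Behrend \cite{Behrend} gives examples of density
$\exp(-C\sqrt{\log N})$. In 2023 Kelley and Meka \cite{KM} proved an upper
bound of the same shape, namely $\exp(-c(\log N)^{1/12})$. Their exponent
has since been raised by Bloom and Sisask \cite{BS2} and by Raghavan
\cite{Raghavan}.

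Green \cite{Green} proved the analogue of Roth's Theorem in the primes by
\emph{transference}: a function lying below a pseudorandom majorant is
replaced by a bounded function with nearly the same Fourier transform.
Helfgott and De Roton \cite{HR} asked only that the replacement be bounded in
$L^{2}$. Naslund \cite{Naslund} used a high $L^{2k}$ norm instead, and
bounded the relative density of a progression free set of primes by
\[
\frac{(\log\log\log N)^{6}}{\log\log N}.
\]
This has one more logarithm than the bound in the integers from which it was
deduced. For the full set of primes the loss no longer matters, as the
primes are dense enough for the Kelley--Meka theorem to apply directly. For
sets of density $N^{-c}$ that shortcut is unavailable, and each of the forms
of Fourier transference surveyed by Prendiville \cite{Prendiville} loses the
logarithm. When the majorant has Fourier decay $\lambda$, transference
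combined with the Kelley--Meka theorem gives a relative density of the shape
\begin{equation}
\exp\left(-\left(\log\log1/\lambda\right)^{c}\right).\label{eq:old}
\end{equation}
See Chapman, Chow and Holdridge \cite[Section 4]{CCH}. Ter\"av\"ainen and
Wang \cite{TW} have constructed dense models with quasipolynomial
dependencies, but they assume that the majorant is uniform in a higher
Gowers norm.

In this paper we replace $\log\log$ by $\log$ in (\ref{eq:old}), under
Fourier hypotheses alone. We begin with two applications. For
$\vartheta<1/2$, let
\[
\mathcal{P}_{\vartheta}(N)=\left\{ p\leq N\text{ prime}:\ p=a^{2}+b^{2}\text{ with }|b|\leq p^{\vartheta}\right\} .
\]
These primes are the classical approximation to primes of the form
$n^{2}+1$. There are $O(N^{1/2+\vartheta})$ of them, and Harman and Lewis
\cite{HL} proved that
\begin{equation}
|\mathcal{P}_{\vartheta}(N)|\gg N^{1/2+\vartheta}/\log N\qquad(\vartheta\geq0.119).\label{eq:HL}
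\end{equation}

\begin{thm}
\label{thm:primes}Let $1/3<\vartheta<1/2$. If
$A\subset\mathcal{P}_{\vartheta}(N)$ is progression free, then
\[
\frac{|A|}{|\mathcal{P}_{\vartheta}(N)|}\ll_{\vartheta}\exp\left(-c(\log N)^{1/66}\right).
\]
\end{thm}

From now on $G$ is a finite abelian group of odd order.

\begin{thm}
\label{thm:sets}Let $S\subset G$ have density $0<\sigma\leq1/2$, let
$0<\lambda<1$, and suppose that
$|\widehat{1_{S}}(\gamma)|\leq\lambda\sigma^{3}$ for every non-trivial
character $\gamma$. If $A\subset S$ is progression free, then
\[
\frac{|A|}{|S|}\ll\exp\left(-c(\log1/\lambda)^{1/22}\right).
\]
\end{thm}

This is the hypothesis under which Kohayakawa, R\"odl, Schacht and Skokan
\cite{KRSS} proved that $|A|/|S|\to0$ as $\lambda\to0$, using sparse
regularity. See also \cite{CFZ}, and \cite{Knapp} for recent work on the
threshold. By the Gauss sum bound, Theorem \ref{thm:sets} applies with
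$\lambda=P^{-3\epsilon}$ to any proper multiplicative subgroup of
$\mathbb{F}_{P}$ of size at least $P^{5/6+\epsilon}$.

Both bounds have the best possible shape. Intersecting with a random
translate of Behrend's set shows that every subset of $\{1,\dots,N\}$ has a
progression free subset of relative density $\exp(-C\sqrt{\log N})$.
Applying this to $\mathcal{P}_{\vartheta}(N)$, and in the same way to the
quadratic residues modulo a prime, we see that neither exponent can exceed
$1/2$.

Our main result, from which these two follow, is stated in terms of
\[
\Lambda(f)=\E_{x,d\in G}f(x)f(x+d)f(x+2d).
\]

\begin{thm}
\label{thm:main}There is a constant $L_{0}$ with the following property. Let
$L\geq L_{0}$, let $\theta=\exp(-L^{22})$, and let $0<\eta\leq\theta$.
Suppose that $f:G\to[0,\infty)$ has mean $1$ and satisfies
\begin{enumerate}
\item[(A)] $f\leq e^{L}+w$ for some real function $w$ with
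$\|\hat{w}\|_{\infty}\leq\eta^{2}/2$;
\item[(B)] $\sum_{\gamma:\,|\hat{g}(\gamma)|<\eta}|\hat{g}(\gamma)|^{3}\leq\theta$
whenever $0\leq g\leq f$.
\end{enumerate}
Then $\Lambda(f)\geq\theta^{1/10}$.
\end{thm}

The term $e^{L}$ absorbs powers of $\log N$ and the bias of the primes to
small moduli, so we will not need the $W$ trick. In the usual language of
Fourier decay and restriction \cite{GT,Prendiville}, the theorem gives the
following.

\begin{cor}
\label{cor:GT}For $2<s<3$ and $M\geq1$ there is a $C=C(s,M)$ such that the
following holds. Let $\nu:G\to[0,\infty)$ satisfy
$\|\widehat{\nu-1}\|_{\infty}\leq\lambda$, and $\|\hat{g}\|_{s}\leq M$ for
all $0\leq g\leq\nu$. If $0\leq f\leq\nu$ has mean $\alpha\in(0,1]$ and
$\lambda\leq\exp(-C\log^{22}(2/\alpha))$, then
$\Lambda(f)\geq\exp(-C\log^{22}(2/\alpha))$.
\end{cor}

Our proof does not construct a dense model. Nor does it run the argument of
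Kelley and Meka on $f$, since that argument intersects many translates of
the set, and for a polynomially sparse set such intersections are typically
empty. We apply it instead to the \emph{level sets} of the local
convolutions of $f$. If such a convolution misbehaves on a set which is not
too small, then that set has a very uniform piece. The correlation of the
convolution with this piece is bounded by the square root of an $L^{q}$ norm
of the same kind, taken on a smaller Bohr set. This gives a recursion
$M\leq7+\sqrt{M'}$, and $O(\log L)$ steps reduce the trivial bound $O(e^{L})$
to an absolute constant. As in Naslund's work, the exponent $q$ grows, so
that H\"older's inequality loses very little.

\subsection{Preliminaries and Notation}

The letters $c,C$ denote positive constants, absolute unless otherwise
indicated, and $e(x)=e^{2\pi ix}$. We write $\E$ for the average over $G$,
and for real functions we set $\ip{f}{g}=\E fg$,
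\[
\hat{f}(\gamma)=\E f\overline{\gamma},\qquad f*g(x)=\E_{y}f(y)g(x-y),\qquad f\circ g(x)=\E_{y}f(x+y)g(y),
\]
so that $\widehat{f\circ f}=|\hat{f}|^{2}$. Norms on $G$ are averages and
norms on $\widehat{G}$ are sums. For $X\subset G$ we put $\mu(X)=|X|/|G|$
and $\mu_{X}=1_{X}/\mu(X)$. A \emph{probability density} is a function
$\omega\geq0$ with $\E\omega=1$, and we write
$\|h\|_{q(\omega)}=(\E\omega|h|^{q})^{1/q}$.

If $g\leq K+w$ for a constant $K$, and $\phi\geq0$, then Plancherel's
identity gives
\begin{equation}
\ip{g}{\phi}\leq K\E\phi+\|\hat{w}\|_{\infty}\|\hat{\phi}\|_{1}.\label{eq:major}
\end{equation}
The next lemma is the familiar duality argument of Hal\'asz--Montgomery and
Tomas--Stein.

\begin{lem}
\label{lem:parseval}Suppose that $0\leq g\leq K+w$, that $\E g\leq1$, and
that $\|\hat{w}\|_{\infty}\leq t^{2}/2$, where $t>0$. Then
\[
\sum_{\gamma:\,|\hat{g}(\gamma)|\geq t}|\hat{g}(\gamma)|^{2}\leq2K\E g.
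\]
\end{lem}

\begin{proof}
Call the sum $V$, and let
$u=\sum_{|\hat{g}(\gamma)|\geq t}\hat{g}(\gamma)\gamma$. Then $u$ is real,
$\ip{g}{u}=\E u^{2}=V$, and $\|\hat{u}\|_{1}\leq V/t$. By Cauchy--Schwarz
and (\ref{eq:major}),
\[
V^{2}\leq\ip{g}{u^{2}}\,\E g\leq KV\,\E g+V^{2}/2.\qedhere
\]
\end{proof}

\section{Sieving the Gaussian Primes\label{sec:sieve}}

Fix $\epsilon_{0}>0$, let $N$ be a large integer, and let
$1\leq H\leq N^{1/6-\epsilon_{0}}$. Put $J=(N/2,N]$. Given an arc $I$ of
length $1/H$, let $\mathcal{P}(N,I)$ be the set of primes $p\in J$ of the
form $|\zeta|^{2}$ with $\zeta\in\Z[i]$ and $\arg\zeta\in I$. We regard $J$
as a subset of $G=\Z/(2N+1)\Z$, which creates no new progressions. This
section checks the hypotheses of Theorem \ref{thm:main}, and its notation is
independent of that of the later sections.

\begin{prop}
\label{prop:sieve}There is a constant $c_{1}>0$ such that the following
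holds when $N$ is large in terms of $\epsilon_{0}$. Let
$L=c_{1}(\log N)^{1/66}$ and $\theta=\exp(-L^{22})$. If
$A\subset\mathcal{P}(N,I)$ has $|A|\geq e^{-L/2}N/H$, then $f=\mu_{A}$
satisfies (A) and (B) for some $\eta\leq\theta$.
\end{prop}

We compare the sector with the whole circle, and then use a sieve to flatten
$r(n)$, the number of representations of $n$ as a sum of two squares. For an
angle $\varphi$, write $e^{-i\varphi}\zeta=u+iv$ and define
\[
F_{\varphi}(\zeta)=H\exp\left(-\pi\frac{u^{2}+H^{2}v^{2}}{N}\right),\qquad R_{\varphi}(n)=\sum_{|\zeta|^{2}=n}F_{\varphi}(\zeta).
\]
The average of $R_{\varphi}(n)$ over $\varphi$ is $W(n)r(n)$, where
\[
W(n)=\frac{H}{2\pi}\int_{0}^{2\pi}\exp\left(-\frac{\pi n}{N}\left(\cos^{2}t+H^{2}\sin^{2}t\right)\right)dt.
\]
The function $W$ is decreasing, and $W\ll1$ on $J$. Let $R=R_{\varphi}$ for
some $\varphi\in I$. Then $R(p)\geq e^{-2\pi}H$ for $p\in\mathcal{P}(N,I)$,
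and so in Proposition \ref{prop:sieve} we have
\begin{equation}
f\leq3e^{L/2}H1_{A}\leq Ce^{L/2}R1_{J}.\label{eq:fR}
\end{equation}

\begin{lem}
\label{lem:sector}Uniformly in $\xi\in\mathbb{R}$,
\[
\sum_{n\in J}\left(R(n)-W(n)r(n)\right)e(\xi n)\ll H\sqrt{N}\log N.
\]
\end{lem}

\begin{proof}
The Dirichlet kernel of $J$ has $L^{1}$ norm $O(\log N)$. It is therefore
enough to show that $\sum_{\zeta}F_{\varphi}(\zeta)e(\xi|\zeta|^{2})$ is
independent of $\varphi$ up to an error $O(H\sqrt{N})$.

Let $Q=\sqrt{N/H}$, and write $\xi=a/k+\xi_{0}$ with $(a,k)=1$, $k\leq Q$
and $|\xi_{0}|\leq1/kQ$. Put $a_{1}=1/N$, $a_{2}=H^{2}/N$, and
\[
s_{j}=\frac{k|a_{j}-2i\xi_{0}|}{\sqrt{a_{j}}}\leq Q\sqrt{a_{j}}+\frac{2}{Q\sqrt{a_{j}}}\leq3\sqrt{H}\qquad(j=1,2).
\]
Note also that $1/H\leq s_{2}/s_{1}\leq H$. We split $\zeta$ into classes
modulo $k$ and apply Poisson summation. The zero frequency contributes a
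Gauss sum times
$k^{-2}\int F_{\varphi}(\zeta)e(\xi_{0}|\zeta|^{2})$, which does not depend
on $\varphi$. The Gauss sums in two variables have modulus at most $2k$.
Hence a frequency $m\in\Z[i]$, with $e^{-i\varphi}m=m_{1}+im_{2}$,
contributes at most
\[
\frac{2H}{k}\prod_{j=1}^{2}\frac{\exp(-\pi m_{j}^{2}/s_{j}^{2})}{|a_{j}-2i\xi_{0}|^{1/2}}=\frac{2\sqrt{HN}}{\sqrt{s_{1}s_{2}}}\exp\left(-\frac{\pi m_{1}^{2}}{s_{1}^{2}}-\frac{\pi m_{2}^{2}}{s_{2}^{2}}\right).
\]
Let $s=\max(s_{1},s_{2})$. The sum of the last exponential over $m\neq0$ is
$O(s_{1}s_{2}+s)$. When $s\geq1$ this holds because any $s_{1}\times s_{2}$
rectangle contains $O(s_{1}s_{2}+s)$ lattice points, and when $s<1$ the sum
is at most $\sum_{m\neq0}e^{-\pi|m|^{2}/s^{2}}\ll s$. Both
$\sqrt{s_{1}s_{2}}$ and $s/\sqrt{s_{1}s_{2}}$ are $O(\sqrt{H})$, so the
non-zero frequencies contribute $O(H\sqrt{N})$.
\end{proof}

Set $\ell=(\log N)^{1/3}$, $z=\exp(\ell^{2})$ and $y=N^{1/20}$. Let $1_{z}$
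be the indicator function of the integers with no prime factor below $z$,
and let $V=\prod_{p<z}(1-1/p)$. We use the fundamental lemma of the sieve
\cite[Lemma 6.3]{IK} in two ways. First, it provides a function
$\Theta(n)=\sum_{d|n,\,d\leq y}\lambda_{d}$ with $|\lambda_{d}|\leq1$ such
that
\begin{equation}
\Theta\geq1_{z},\qquad\sum_{n\leq N}\left(\Theta(n)-1_{z}(n)\right)\ll Ne^{-\ell/20}.\label{eq:fund1}
\end{equation}
Second, if $k<z$ and $(b,k)=1$, then over any interval of length $X$,
\begin{equation}
\sum_{n\equiv b\,(k)}1_{z}(n)=\frac{XV}{\phi(k)}+O\left(Xe^{-\ell/20}+y\right).\label{eq:fund2}
\end{equation}
We also need Vinogradov's bilinear estimate \cite[Lemma 13.8]{IK}. If
$|\xi-a/k|\leq k^{-2}$ with $(a,k)=1$, and $|u_{d}|,|v_{m}|\leq1$, then
\begin{equation}
\sum_{\substack{dm\leq x\\ d,m\geq z}}u_{d}v_{m}e(\xi dm)\ll\left(\frac{x}{z}+\frac{x}{k}+k\right)^{1/2}x^{1/2}\log^{2}x.\label{eq:bilinear}
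\end{equation}

Let $\chi$ be the non-principal character modulo $4$. As
$r(n)=4\sum_{d|n}\chi(d)$, for $n>1$ we have
\begin{equation}
r(n)1_{z}(n)=4(1+\chi(n))1_{z}(n)+4E(n),\qquad E(n)=\sum_{\substack{dm=n\\ d,m\geq z}}\chi(d)1_{z}(d)1_{z}(m).\label{eq:rough}
\end{equation}

\begin{lem}
\label{lem:rough}Uniformly in $x\leq N$ and $\xi\in\mathbb{R}$, we have
$\sum_{n\leq x}E(n)e(\xi n)\ll Ne^{-c\ell}$.
\end{lem}

\begin{proof}
Let $Y=e^{c_{2}\ell}$ with $c_{2}>0$ small, and choose a reduced fraction
$a/k$ with $k\leq N/Y$ and $|\xi-a/k|\leq Y/kN$. If $k>Y$ we use
(\ref{eq:bilinear}). Otherwise partial summation lets us take $\xi=a/k$, at
the cost of a factor $O(Y)$.

Let $u\leq\sqrt{x}$ be the smaller of $d,m$, taking $u=d$ in case of a tie,
and let $v$ be the other. Then $v$ runs over an interval of length $x/u-u$,
and the summand is
\[
\chi(u)^{1-j}\chi(v)^{j}1_{z}(u)1_{z}(v)e(auv/k)
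\]
with $j=0$ or $1$. We split $v$ into reduced classes $b$ modulo $4k$ and
apply (\ref{eq:fund2}). The errors total
$O(YNe^{-\ell/20}\log N+Yy\sqrt{N})$. Since $(u,4k)=1$, the substitution
$b\mapsto u^{-1}b$ shows that for either value of $j$ the main term is a
bounded multiple of
\begin{equation}
\sum_{z\leq u\leq\sqrt{x}}\chi(u)1_{z}(u)\left(\frac{x}{u}-u\right).\label{eq:mainu}
\end{equation}
Write $u=u'p$ with $p\geq z$ the largest prime factor of $u$. For fixed $u'$
the prime $p$ runs over an interval, so the prime number theorem for $\chi$
gives
\[
\sum_{z\leq u\leq t}\chi(u)1_{z}(u)\ll\sum_{u'\leq t/z}\frac{t}{u'}e^{-c\sqrt{\log z}}\ll te^{-c\ell}\log N\qquad(t\leq N).
\]
Thus (\ref{eq:mainu}) is $O(Ne^{-c\ell}\log^{2}N)$, and the lemma follows if
$c_{2}$ is small enough.
\end{proof}

With these two lemmas we can prove Proposition \ref{prop:sieve}.

\begin{proof}
By (\ref{eq:fR}) and (\ref{eq:fund1}) we have $f\leq Ce^{L/2}R\Theta1_{J}$,
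and by (\ref{eq:rough}), on $J$,
\[
R\Theta=(R-Wr)\Theta+Wr(\Theta-1_{z})+4WE+4W(1+\chi)1_{z}.
\]
The last term is $O(1)$. We claim that each of the others has all of its
exponential sums over $J$ of size $O(Ne^{-c_{3}\ell})$, for some $c_{3}>0$.
For the first, detect $d|n$ with additive characters, so that Lemma
\ref{lem:sector} gives $O(yH\sqrt{N}\log N)$. For the second, use
Cauchy--Schwarz and (\ref{eq:fund1}), noting that $r/4$ and $\Theta$ are
bounded by the divisor function. For the third, use Lemma \ref{lem:rough}
and partial summation. Since $L^{22}=c_{1}^{22}\ell$, condition (A) holds
with $\eta=e^{-c_{3}\ell/3}$.

For (B), let $0\leq g\leq f$ and $t\geq t_{0}:=e^{L}H^{1/2}N^{-1/4}$. With
$U=e^{L}t^{-1/2}$, inequality (\ref{eq:fR}) implies that
\[
g\leq Ce^{L/2}\left((R-Wr)+CU+Cr^{5}U^{-4}\right)1_{J}.
\]
The mean of $r^{5}$ on $J$ is $O(\log^{31}N)$. Together with Lemma
\ref{lem:sector}, this shows that Lemma \ref{lem:parseval} applies with
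$K=e^{2L}t^{-1/2}$, and hence
\[
\sum_{t\leq|\hat{g}(\gamma)|<2t}|\hat{g}(\gamma)|^{3}\leq4e^{2L}t^{1/2}.
\]
We sum this over those $t=\eta/2,\eta/4,\dots$ which are at least $t_{0}$.
The coefficients left over contribute at most
$2t_{0}\|f\|_{2}^{2}\ll e^{2L}H^{3/2}N^{-1/4}$. The sum in (B) is therefore
$O(e^{2L}(\eta^{1/2}+N^{-\epsilon_{0}}))$. If $c_{1}^{22}<c_{3}/6$ and $N$ is
large, then both this quantity and $\eta$ are at most $\theta$.
\end{proof}

\section{Uniform Pieces of Dense Sets\label{sec:dense}}

For the rest of the paper $L$ is sufficiently large, and
\[
\epsilon=10^{-8},\qquad K=e^{L},\qquad q=2\lceil L\rceil,\qquad D=3L^{2},\qquad\delta=e^{-4L^{2}}.
\]
The \emph{Bohr set} with frequency set $\Gamma\subset\widehat{G}$ and radius
$r\leq2$ is
\[
B=\left\{ x\in G:\ |\gamma(x)-1|\leq r\text{ for all }\gamma\in\Gamma\right\} .
\]
Its rank is $d=|\Gamma|\geq1$, and $B_{t}$ denotes the Bohr set with the same
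frequencies and radius $tr$. Following Bourgain, $B$ is called
\emph{regular} if $|\mu(B_{1+t})/\mu(B)-1|\leq12d|t|$ for $|t|\leq1/12d$. We
have $\mu(B)\geq(r/2\pi)^{d}$, and some $B_{t}$ with $1/2\leq t\leq1$ is
regular \cite[Section 4]{SS}.

All of our Bohr sets will have rank at most $L^{16}$, so a regular one
satisfies
\begin{equation}
\mu\left(B_{1+10\delta}\setminus B_{1-10\delta}\right)\leq\tau\mu(B),\qquad\tau=e^{-7L^{2}/2}.\label{eq:regular}
\end{equation}
For each regular $B$ we fix a regular $B'=B_{t}$ with
$\delta/2\leq t\leq\delta$, write $B''=(B')'$, and put
\[
\omega_{B}=\mu_{B'}*\mu_{B'}*\mu_{B''}*\mu_{B''}.
\]
This is a probability density supported on $B_{4\delta}$, with
$\widehat{\omega_{B}}\geq0$.

The next proposition concerns dense sets only. It is the unbalancing and
sifting argument of Kelley and Meka \cite{KM}, in the Bohr set form of Bloom
and Sisask \cite{BS1}. We give the proof in order to have the parameters
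that we need.

\begin{prop}
\label{prop:dense}There is a constant $C_{0}\geq1$ such that the following
holds. Let $B_{0}$ be a regular Bohr set of rank $d_{0}\leq L^{31/2}$ and
radius $r_{0}$, and let $S\subset G$ have density at least $e^{-D}$ on some
translate of $B_{0}$. Then there are a regular Bohr set $B\subset B_{0}$, of
rank at most $d_{0}+C_{0}L^{14}$ and radius at least
$r_{0}\exp(-C_{0}L^{5})$, and a point $x$, such that $S_{1}=S\cap(x+B)$ has
$|S_{1}|\geq e^{-D}|B|$ and
\begin{equation}
\|u\circ u\|_{q(\omega_{B})}\leq\frac{\epsilon}{\mu(B)},\qquad\text{where }u=\mu_{S_{1}}-\mu_{x+B}*\mu_{B'}.\label{eq:uniform}
\end{equation}
\end{prop}

We rely on almost-periodicity, in the following special case of Theorem 5.4
of \cite{SS}.

\begin{thm}
\label{thm:SS}(Schoen and Sisask) Let $0<\epsilon'<1$, and let $B$ be a
regular Bohr set of rank $d$ and radius $r$. Let $X,Y,Z\subset G$ be
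non-empty, with $|X+B|\leq K'|X|$ and $\kappa=|Y|/|Z|\leq1$. Then there is a
regular Bohr set $\widetilde{B}\subset B$ of rank at most $d+d'$ and radius
at least $r\epsilon'\kappa^{1/2}/(d^{2}d')$, where
\[
d'\ll\epsilon'^{-2}\log^{2}\left(\frac{2}{\epsilon'\kappa}\right)\log\left(\frac{2}{\kappa}\right)\log(2K'),
\]
such that
$\|\mu_{X}*\mu_{Y}*1_{Z}(\cdot+v)-\mu_{X}*\mu_{Y}*1_{Z}\|_{\infty}\leq\epsilon'$
for all $v\in\widetilde{B}$.
\end{thm}

We now prove Proposition \ref{prop:dense}.

\begin{proof}
Suppose that $B$ is regular, that $S$ has density $\sigma\geq e^{-D}$ on
$x+B$, and that (\ref{eq:uniform}) fails. We will find a regular
$\widetilde{B}\subset B$ on a translate of which $S$ has density at least
$(1+\epsilon/5)\sigma$. The rank will increase by $O(L^{12})$, and the
radius will shrink by a factor of at most $\exp(O(L^{3}))$. Starting from
$B_{0}$, this can happen only $O(L^{2})$ times, which proves the
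proposition.

Let $A=(S-x)\cap B$, $\Phi=\mu(B)\,\mu_{A}\circ\mu_{A}$ and
$\Psi=\mu(B)\,u\circ u$. The function $m=\mu_{B}*\mu_{B'}$ is at most
$1/\mu(B)$, with equality on $B_{1-\delta}$. By (\ref{eq:regular}), each of
$m\circ\mu_{A}$, $\mu_{A}\circ m$ and $m\circ m$ lies between
$(1-\tau/\sigma)/\mu(B)$ and $1/\mu(B)$ on $B_{4\delta}$. Hence
\begin{equation}
|\Phi-1-\Psi|\leq2e^{-L^{2}/2}\quad\text{on }B_{4\delta}.\label{eq:PhiPsi}
\end{equation}
Both $\Psi$ and $\omega_{B}$ have non-negative Fourier coefficients, so
$\E\omega_{B}\Psi^{i}\geq0$ for all $i$. As (\ref{eq:uniform}) fails,
$\E\omega_{B}\Psi^{i}\geq\epsilon^{i}$ for even $i\geq q$. With
$p=16q/\epsilon$ it follows that
\[
\E\omega_{B}(1+\Psi)^{p}\geq\sum_{\substack{i\geq q\\ i\text{ even}}}\binom{p}{i}\epsilon^{i}\geq\frac{1}{4}(1+\epsilon)^{p}.
\]
For the last step, a binomial variable with parameters $p$ and
$\epsilon/(1+\epsilon)$ is even with probability at least $1/2$. Its mean is
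at least $8q$, so by Chebyshev's inequality it is below $q$ with probability
at most $1/4$. Using (\ref{eq:PhiPsi}), we get
$\|\Phi\|_{p(\omega_{B})}\geq1+\epsilon/2$. Since $\omega_{B}$ is an average
of translates of $\mu_{B'}*\mu_{B''}$, there is a $t\in B_{2\delta}$ with
\[
\E_{y\in t+B'}\E_{z\in B''}\Phi(y-z)^{p}\geq(1+\epsilon/2)^{p}.
\]

Choose $s_{1},\dots,s_{p}\in B_{1+3\delta}$ uniformly and independently, and
set
\[
A_{1}=(t+B')\cap\bigcap_{i}(A-s_{i}),\qquad A_{2}=B''\cap\bigcap_{i}(A-s_{i}).
\]
Let $\alpha_{1},\alpha_{2}$ be their densities in $t+B'$ and $B''$. A pair
$(y,z)\in(t+B')\times B''$ lies in $A_{1}\times A_{2}$ with probability
$(a\Phi(y-z))^{p}$, where
$a=\sigma^{2}\mu(B)/\mu(B_{1+3\delta})\geq\sigma^{2}/2$. Let
\[
T=\left\{ h\in t+B'+B'':\ \Phi(h)\geq1+\epsilon/4\right\} ,
\]
and let $b$ be the proportion of pairs in $A_{1}\times A_{2}$ with
$y-z\notin T$. The expectation of $\alpha_{1}\alpha_{2}$ is at least
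$a^{p}(1+\epsilon/2)^{p}$, and that of $\alpha_{1}\alpha_{2}b$ is at most
$a^{p}(1+\epsilon/4)^{p}$. As $L$ is large,
$\alpha_{1}\alpha_{2}(1-50b/\epsilon)$ has expectation at least $a^{p}/2$.
So for some choice of the $s_{i}$,
\[
\alpha_{1}\alpha_{2}\geq\exp(-O(L^{3})),\qquad b\leq\epsilon/50.
\]

Let $Y$ consist of the $\min(|A_{1}|,|T|)$ elements $y\in A_{1}$ for which
the fewest $z\in A_{2}$ have $y-z\notin T$. As $|T|\leq2|B'|$, we have
$\alpha_{1}/2\leq|Y|/|T|\leq1$. We apply Theorem \ref{thm:SS} to the Bohr set
$(B'')'$, with $X=-A_{2}$, $Z=-T$, $K'=2/\alpha_{2}$ and
$\epsilon'=\epsilon/50$. This gives a Bohr set $\widetilde{B}$ of the
promised rank and radius. For each $v\in\widetilde{B}$, we have $y-z-v\in T$
for a proportion at least $1-\epsilon/25$ of the pairs
$(y,z)\in Y\times A_{2}$. Averaging over $y,z,v$, we obtain
\[
1+\frac{\epsilon}{5}\leq\left(1+\frac{\epsilon}{4}\right)\left(1-\frac{\epsilon}{25}\right)\leq\|\Phi*\mu_{\widetilde{B}}\|_{\infty}\leq\frac{1}{\sigma}\|1_{A}*\mu_{\widetilde{B}}\|_{\infty},
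\]
which is the required increment.
\end{proof}

\section{Main Theorem\label{sec:main}}

Let $f,\eta,\theta$ be as in Theorem \ref{thm:main}. For $0\leq g\leq f$,
define the real function
\[
g^{\flat}=\sum_{\gamma:\,|\hat{g}(\gamma)|\geq\eta}\hat{g}(\gamma)\gamma.
\]
Lemma \ref{lem:parseval} and (B) give
\begin{equation}
\|g^{\flat}\|_{2}^{2}\leq2K\E g,\qquad\|\hat{g}-\widehat{g^{\flat}}\|_{3}^{3}\leq\theta,\qquad\|\hat{g}\|_{3}^{3}\leq3K,\label{eq:flat}
\end{equation}
and, by Plancherel's identity,
\begin{equation}
\|g*g-g^{\flat}*g^{\flat}\|_{2}^{2}=\|g\circ g-g^{\flat}\circ g^{\flat}\|_{2}^{2}\leq\theta.\label{eq:flatconv}
\end{equation}

Say that a Bohr set has \emph{level} $i$ if it is regular, has rank at most
$iC_{0}L^{14}$, and has radius at least $\exp(-iC_{0}L^{5})$. If $B$ has
level $i$, then $B$ and $B'$ have level $i+1$, and Proposition
\ref{prop:dense} raises the level by one. We only use levels
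$1\leq i\leq L^{6/5}+1$. All such Bohr sets have measure at least
\[
\beta=\exp\left(-L^{43/2}\right),
\]
and we note that $\theta\leq\beta^{100}$ and $K,e^{D}\leq\beta^{-1/10}$.

The following inequality lets us integrate against $f$ at almost no cost.
Let $\psi$ be a probability density with
$\|\hat{\psi}\|_{1}\leq\beta^{-1}$, and let $h$ be real with
$\|\hat{h}\|_{1}\leq e^{D}$. By (\ref{eq:major}),
\[
\ip{f}{\psi h^{q}}\leq K\|h\|_{q(\psi)}^{q}+\theta\beta^{-1}e^{Dq}\leq\left(2\|h\|_{q(\psi)}+\epsilon\right)^{q},
\]
and so H\"older's inequality gives
\begin{equation}
\ip{f\psi}{|h|}\leq\ip{f}{\psi}^{1-1/q}\left(2\|h\|_{q(\psi)}+\epsilon\right).\label{eq:holder}
\end{equation}

Next we choose a scale at which $f$ has no density increment. Let $\rho_{i}$
be the maximum of $\|f*\mu_{B}\|_{\infty}$ over all $B$ of level $i$. Then
$1\leq\rho_{1}\leq\rho_{2}\leq\cdots$. Applying (\ref{eq:major}) to
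translates of $1_{B_{1+\delta}}*\mu_{B'}\geq1_{B}$, whose Fourier transform
has $\ell^{1}$ norm at most $\beta^{-1}$, shows that $\rho_{i}\leq3K$ for
$i\leq L^{6/5}$. Put $n=\lceil\log_{2}(2L)\rceil$ and $m=2n+4$. By the
pigeonhole principle there is a $j\leq L^{6/5}-m$ with
$\rho_{j+m}\leq(1+\epsilon)\rho_{j}$. We fix this $j$ and write
$\rho=\rho_{j}$, so that
\begin{equation}
f*\mu_{B}\leq(1+\epsilon)\rho\quad\text{whenever }B\text{ has level }j+m.\label{eq:spread}
\end{equation}

\subsection{Bounding the $L^{q}$ norm of the local convolutions}

Let $\mathcal{F}(B)$ be the set of functions $0\leq g\leq f$ which are
supported on a translate of $B_{1+5\delta}$. Suppose that $B$ has level
$i\leq j+m-1$ and that $g\in\mathcal{F}(B)$. Since
$1_{B_{1+5\delta}}\leq1_{B_{1+6\delta}}*\mu_{B'}$, it follows from
(\ref{eq:spread}) and (\ref{eq:flat}) that
\begin{equation}
\E g\leq2\rho\mu(B),\qquad\|g^{\flat}\|_{2}^{2}\leq4K\rho\mu(B).\label{eq:mass}
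\end{equation}
For $i\leq j+m-1$ we define
\[
M_{i}=\sup\left\{ \frac{\|g^{\flat}\circ g^{\flat}\|_{q(\omega_{B})}}{\rho^{2}\mu(B)}:\ B\text{ has level }i,\ g\in\mathcal{F}(B)\right\} .
\]
By (\ref{eq:mass}) we have the trivial bound $M_{i}\leq4K$. The central step
of the paper is to replace it by a constant.

\begin{prop}
\label{prop:M}We have $M_{j+3}\leq128$.
\end{prop}

This will follow from a lemma which says that local convolutions of $f$
cannot correlate with a uniform piece.

\begin{lem}
\label{lem:key}Let $B$ have level $i\leq j+m-3$, and let
$g\in\mathcal{F}(B)$. Let $B_{0}\subset B_{2\delta}$ have level $i+1$, and
let $u$ be the function in (\ref{eq:uniform}) produced by an application of
Proposition \ref{prop:dense} to $B_{0}$. Then
\[
|\ip{g*g}{u}|,\ |\ip{g\circ g}{u}|\leq\left(8\sqrt{\epsilon M_{i+2}}+5\epsilon\right)\rho^{2}\mu(B).
\]
\end{lem}

\begin{proof}
Let $P\subset B_{0}$ be the Bohr set given by the proposition. It has level
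$i+2$. The function $u$ is supported on a translate of $P_{1+\delta}$, and
$\|u\|_{2}\leq2e^{D/2}\mu(P)^{-1/2}$. Put $\omega=\omega_{P}$ and
$\omega_{x}=\omega(\cdot-x)$, so that
$\|\widehat{\omega_{x}}\|_{1}\leq\beta^{-1}$. Define
$Tv(y)=\E_{z}v(z)u(y\pm z)$, with the plus sign for $g*g$ and the minus sign
for $g\circ g$. The quantity to be bounded is
\begin{equation}
\ip{g}{Tg}=\E_{x}\ip{g\omega_{x}}{Tg}.\label{eq:partition}
\end{equation}

Fix $x$. For $y$ in the support of $\omega_{x}$, the only $z$ which
contribute to $Tg(y)$ lie in a single translate of $P_{1+5\delta}$. Let
$g_{x}\in\mathcal{F}(P)$ be the restriction of $g$ to this translate, and
put $h=Tg_{x}^{\flat}$. By (\ref{eq:flat}) and H\"older's inequality on
$\widehat{G}$,
\[
|\ip{g\omega_{x}}{Tg-h}|=|\ip{g\omega_{x}}{T(g_{x}-g_{x}^{\flat})}|\leq\|\hat{\omega}\|_{1}\|\hat{g}\|_{3}\,\theta^{1/3}\|u\|_{2}\leq\beta^{30}.
\]
We have $|\hat{h}|=|\widehat{g_{x}^{\flat}}||\hat{u}|$, and so
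(\ref{eq:mass}) gives
$\|\hat{h}\|_{1}\leq\|g_{x}^{\flat}\|_{2}\|u\|_{2}\leq e^{D}$. Since
$\hat{\omega}\geq0$, we may separate the two factors by Cauchy--Schwarz, as
in \cite{KM,BS1}:
\begin{align*}
\E\omega_{x}h^{q} & \leq\sum_{\gamma_{1},\dots,\gamma_{q}}\hat{\omega}(\gamma_{1}\cdots\gamma_{q})\prod_{k=1}^{q}|\widehat{g_{x}^{\flat}}(\gamma_{k})||\hat{u}(\gamma_{k})|\\
 & \leq\left(\E\omega\,(g_{x}^{\flat}\circ g_{x}^{\flat})^{q}\right)^{1/2}\left(\E\omega\,(u\circ u)^{q}\right)^{1/2}.
\end{align*}
By (\ref{eq:uniform}) and the definition of $M_{i+2}$, this says that
$\|h\|_{q(\omega_{x})}\leq\rho\sqrt{\epsilon M_{i+2}}$. Also
$\ip{f}{\omega_{x}}\leq2\rho$, by (\ref{eq:spread}) applied to $P'$. Now
(\ref{eq:holder}) yields
\[
|\ip{g\omega_{x}}{Tg}|\leq2\rho\left(2\rho\sqrt{\epsilon M_{i+2}}+\epsilon\right)+\beta^{30}.
\]
The left hand side vanishes unless $x$ lies in a certain translate of
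$B_{1+7\delta}$, which has measure at most $2\mu(B)$. Inserting this into
(\ref{eq:partition}) finishes the proof.
\end{proof}

We can now prove Proposition \ref{prop:M}.

\begin{proof}
Let $B$ have level $i\leq j+m-3$, let $g\in\mathcal{F}(B)$, and put
\[
S=\left\{ y\in G:\ g\circ g(y)>\left(5+\sqrt{M_{i+2}}\right)\rho^{2}\mu(B)\right\} .
\]
Suppose that $S$ had density at least $e^{-D}$ on a translate of $B'$.
Proposition \ref{prop:dense}, with $B_{0}=B'$, would give a function
$u=\mu_{S_{1}}-\mu_{x+P}*\mu_{P'}$ with $S_{1}\subset S$. By
(\ref{eq:spread}) and (\ref{eq:mass}),
\[
\ip{g\circ g}{\mu_{x+P}*\mu_{P'}}\leq\|g*\mu_{P}\|_{\infty}\E g\leq4\rho^{2}\mu(B).
\]
Lemma \ref{lem:key} would then bound the average of $g\circ g$ over $S_{1}$
by $(5+\sqrt{M_{i+2}})\rho^{2}\mu(B)$, contrary to the definition of $S$.

As $\omega_{B}$ is an average of translates of $\mu_{B'}$, it follows that
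$\E\omega_{B}1_{S}\leq e^{-D}$. Since $\omega_{B}\leq\beta^{-1}$, equation
(\ref{eq:flatconv}) shows that the set on which
$|g\circ g-g^{\flat}\circ g^{\flat}|>\rho^{2}\mu(B)$ has $\omega_{B}$-measure
at most $\beta^{-3}\theta\leq e^{-D}$. Off these two sets we have
$|g^{\flat}\circ g^{\flat}|\leq(6+\sqrt{M_{i+2}})\rho^{2}\mu(B)$, and on them
we use (\ref{eq:mass}). Since $D/q\geq1.4L$, we obtain
\[
M_{i}\leq6+\sqrt{M_{i+2}}+4K\left(2e^{-D}\right)^{1/q}\leq7+\sqrt{M_{i+2}}.
\]
The numbers $N_{i}=\max(M_{i},1)/64$ therefore satisfy
$N_{i}\leq\sqrt{N_{i+2}}$. We apply this $n$ times, ending at the index
$j+3+2n=j+m-1$, and find that $N_{j+3}\leq K^{2^{-n}}\leq e^{1/2}<2$.
\end{proof}

\subsection{Counting progressions}

We are ready to prove Theorem \ref{thm:main}.

\begin{proof}
Choose $B^{*}$ of level $j$ and a point $x^{*}$ with
$f*\mu_{B^{*}}(x^{*})=\rho$. Let $B=(B^{*})'$, which has level $j+1$, and let
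$\psi=\mu_{B'}*\mu_{B'}$. Both $\mu_{B}$ and $\psi$ are supported on
$B_{\delta}^{*}$. By (\ref{eq:regular}), the averages of $f*\mu_{B}$ and
$f*\psi$ over $x^{*}+B_{1+\delta}^{*}$ are thus at least $(1-\epsilon)\rho$.
Both functions are at most $(1+\epsilon)\rho$ by (\ref{eq:spread}), so at
some point both are at least $(1-3\epsilon)\rho$. Translating $f$, we may
take this point to be $0$. With $g=f1_{B}\in\mathcal{F}(B)$, we then have
\begin{equation}
(1-3\epsilon)\rho\mu(B)\leq\E g\leq(1+\epsilon)\rho\mu(B),\qquad\ip{f}{\psi}\geq\frac{1}{2}.\label{eq:centre}
\end{equation}

Let $B_{0}=\{2y:\ y\in B'\}$. As $|G|$ is odd, this is a regular Bohr set
with the same rank and radius as $B'$, and it is contained in $B_{2\delta}$.
We claim that each of the sets
\[
S^{\pm}=\left\{ y\in B_{4\delta}:\ \pm\left(\frac{g*g(y)}{\rho^{2}\mu(B)}-1\right)>\frac{1}{20}\right\}
\]
has density less than $e^{-D}$ on every translate of $B_{0}$.

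If not, Proposition \ref{prop:dense} gives a function
$u=\mu_{S_{1}}-\mu_{x+P}*\mu_{P'}$ with $P\subset B_{0}$, where $S_{1}$ is a
non-empty subset of $S^{\pm}\cap(x+P)$. In particular $x\in B_{6\delta}$.
Writing $a=g*\mu_{P}$ and $b=g*\mu_{P'}$, we have
\[
\ip{g*g}{\mu_{x+P}*\mu_{P'}}=a*b(x).
\]
The functions $a(y)$ and $b(x-y)$ have mean $\E g$, are supported on
$B_{1+8\delta}$, and take values in $[0,\rho']$, where
$\rho'=(1+\epsilon)\rho$. Expanding $(\rho'-a(y))(\rho'-b(x-y))\geq0$ gives
\[
2\rho'\E g-\rho'^{2}\mu(B_{1+8\delta})\leq a*b(x)\leq\rho'\E g.
\]
By (\ref{eq:centre}), $a*b(x)$ is therefore within $9\epsilon\rho^{2}\mu(B)$
of $\rho^{2}\mu(B)$. Lemma \ref{lem:key} with $i=j+1$ and Proposition
\ref{prop:M} now imply that
\[
\left|\frac{\ip{g*g}{\mu_{S_{1}}}}{\rho^{2}\mu(B)}-1\right|\leq14\epsilon+8\sqrt{128\epsilon}<\frac{1}{20}.
\]
This contradicts $S_{1}\subset S^{\pm}$, and proves the claim.

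Now set
\[
h(y)=\frac{g^{\flat}*g^{\flat}(2y)}{\rho^{2}\mu(B)}-1,
\]
so that $\|h\|_{\infty}\leq\|\hat{h}\|_{1}\leq5K$ by (\ref{eq:mass}). If $y$
has density $\psi$, then $2y$ has density $\mu_{B_{0}}*\mu_{B_{0}}$, which is
supported on $B_{4\delta}$ and bounded by $\beta^{-1}$. By the claim and
(\ref{eq:flatconv}), we have $|h|\leq1/10$ outside a set of $\psi$-measure
at most $3e^{-D}$. Hence
\[
\|h\|_{q(\psi)}\leq\frac{1}{10}+5K\left(3e^{-D}\right)^{1/q}\leq\frac{1}{8}.
\]
From (\ref{eq:holder}) and (\ref{eq:centre}) we get
$\ip{f\psi}{|h|}\leq\frac{1}{2}\ip{f}{\psi}$, and so
\[
\E_{y}f(y)\psi(y)\,g^{\flat}*g^{\flat}(2y)\geq\frac{1}{4}\rho^{2}\mu(B)\geq\frac{\beta}{4}.
\]
The map $\gamma\mapsto\gamma^{2}$ permutes $\widehat{G}$. By (\ref{eq:flat})
and H\"older's inequality, replacing $g^{\flat}*g^{\flat}$ with $g*g$
therefore changes the left hand side by at most
$\|\widehat{f\psi}\|_{3}\,\theta^{2/3}\leq\beta^{-2}\theta^{2/3}$. Finally
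$\psi\leq\beta^{-1}$ and $g\leq f$, so that
\[
\Lambda(f)=\E_{y}f(y)\,f*f(2y)\geq\beta\,\E_{y}f(y)\psi(y)\,g*g(2y)\geq\frac{\beta^{2}}{5}\geq\theta^{1/10}.\qedhere
\]
\end{proof}

It remains to deduce the other results of the introduction. We use the fact
that a non-empty progression free set $A\subset G$ has
\begin{equation}
\Lambda(\mu_{A})=|G|/|A|^{2}.\label{eq:trivial}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:GT}]
We may assume that $\lambda>0$. Take $L=L_{0}+\log(1/\alpha)$ and
$\eta=(2\lambda/\alpha)^{1/2}$. Then $f/\alpha$ satisfies (A) with
$w=(\nu-1)/\alpha$, and the sum in (B) is at most
$(M/\alpha)^{s}\eta^{3-s}$. If $C$ is large, both this and $\eta$ are at most
$\theta$. Hence $\Lambda(f)\geq\alpha^{3}\theta^{1/10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Let $\alpha=|A|/|S|>0$ and $L=L_{0}+\log(1/\alpha)$, and suppose that
$\lambda\leq\theta^{3}$. Put $f=\mu_{A}\leq\mu_{S}/\alpha$ and
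$\eta=\sigma(2\lambda/\alpha)^{1/2}\leq\theta$. Then (A) holds with
$w=(\mu_{S}-1)/\alpha$. The sum in (B) is at most
\[
\eta\|f\|_{2}^{2}=\frac{\eta}{\alpha\sigma}=(2\lambda)^{1/2}\alpha^{-3/2}\leq\theta,
\]
and so $\Lambda(f)\geq\theta^{1/10}$. On the other hand Plancherel's identity
for $1_{S}$ gives $\sigma/2\leq|G|\lambda^{2}\sigma^{6}$, and then
(\ref{eq:trivial}) shows that
$\Lambda(f)\leq2\lambda^{2}\alpha^{-2}<\theta^{1/10}$. This contradiction
proves that $\lambda>\exp(-3L^{22})$, which rearranges to the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
First let $A$ be a progression free subset of the set $\mathcal{P}(N,I)$ of
section \ref{sec:sieve}, and let $L=c_{1}(\log N)^{1/66}$. If
$|A|\geq e^{-L/2}N/H$, then Proposition \ref{prop:sieve} and Theorem
\ref{thm:main} give $\Lambda(\mu_{A})\geq N^{-o(1)}$, whereas
(\ref{eq:trivial}) gives $\Lambda(\mu_{A})\ll e^{L}H^{2}/N\ll N^{-1/2}$.
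Hence
\begin{equation}
|A|\ll_{\epsilon_{0}}\frac{N}{H}\exp\left(-c(\log N)^{1/66}\right).\label{eq:sectorbound}
\end{equation}

Now let $A\subset\mathcal{P}_{\vartheta}(N)$ be progression free, and let
$X$ be a power of two with $\sqrt{N}\leq X\leq2N$. Each element of
$A\cap(X/2,X]$ is the norm of a Gaussian integer of argument $O(1/H)$, where
$H=X^{1/2-\vartheta}$. Covering these arguments by $O(1)$ arcs and applying
(\ref{eq:sectorbound}) with $\epsilon_{0}=\vartheta-1/3$, we find that
\[
|A\cap(X/2,X]|\ll_{\vartheta}X^{1/2+\vartheta}\exp\left(-c(\log N)^{1/66}\right).
\]
We sum over $X$, add $\sqrt{N}$ for the remaining elements, and divide by
(\ref{eq:HL}).
\end{proof}

\begin{rem}
We have not tried to optimize the exponents, and Theorem \ref{thm:main} does
not improve the known bounds in the integers or in the full set of primes.
The exponent drops from $1/22$ to $1/66$ in Theorem \ref{thm:primes} because
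the sieve in section \ref{sec:sieve} saves only $\exp(-c(\log N)^{1/3})$. The
condition $\vartheta>1/3$ comes from the term $H^{3/2}N^{-1/4}$ in the
verification of (B).
\end{rem}

\begin{thebibliography}{99}

\bibitem{Behrend}F. A. Behrend, \emph{On sets of integers which contain no
three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. 32
(1946), 331--332.

\bibitem{BS1}T. F. Bloom and O. Sisask, \emph{The Kelley--Meka bounds for
sets free of three-term arithmetic progressions}, Essent. Number Theory 2
(2023), 15--44.

\bibitem{BS2}T. F. Bloom and O. Sisask, \emph{An improvement to the
Kelley--Meka bounds on three-term arithmetic progressions},
arXiv:2309.02353.

\bibitem{CCH}J. Chapman, S. Chow and P. Holdridge, \emph{Additive Ramsey
theory over Piatetski-Shapiro numbers}, arXiv:2410.14427.

\bibitem{CFZ}D. Conlon, J. Fox and Y. Zhao, \emph{Extremal results in sparse
pseudorandom graphs}, Adv. Math. 256 (2014), 206--290.

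\bibitem{Green}B. Green, \emph{Roth's theorem in the primes}, Ann. of Math.
161 (2005), 1609--1636.

\bibitem{GT}B. Green and T. Tao, \emph{Restriction theory of the Selberg
sieve, with applications}, J. Th\'eor. Nombres Bordeaux 18 (2006), 147--182.

\bibitem{HL}G. Harman and P. Lewis, \emph{Gaussian primes in narrow
sectors}, Mathematika 48 (2001), 119--135.

\bibitem{HR}H. A. Helfgott and A. de Roton, \emph{Improving Roth's theorem in
the primes}, Int. Math. Res. Not. (2011), 767--783.

\bibitem{IK}H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer.
Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{KM}Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions},
64th IEEE Symposium on Foundations of Computer Science (2023), 933--973.

\bibitem{KRSS}Y. Kohayakawa, V. R\"odl, M. Schacht and J. Skokan, \emph{On
the triangle removal lemma for subgraphs of sparse pseudorandom graphs}, in
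An Irregular Mind, Bolyai Soc. Math. Stud. 21 (2010), 359--404.

\bibitem{Naslund}E. Naslund, \emph{On improving Roth's theorem in the
primes}, Mathematika 61 (2015), 49--62.

\bibitem{Prendiville}S. Prendiville, \emph{Four variants of the
Fourier-analytic transference principle}, arXiv:1509.09200.

\bibitem{Raghavan}R. Raghavan, \emph{Improved bounds for 3-progressions},
arXiv:2603.27045.

\bibitem{Roth}K. F. Roth, \emph{On certain sets of integers}, J. London
Math. Soc. 28 (1953), 104--109.

\bibitem{SS}T. Schoen and O. Sisask, \emph{Roth's theorem for four variables
and additive structures in sums of sparse sets}, Forum Math. Sigma 4 (2016),
e5.

\bibitem{TW}J. Ter\"av\"ainen and M. Wang, \emph{On the Green--Tao theorem
for sparse sets}, arXiv:2603.09281.

\bibitem{Knapp}\emph{The pseudorandomness threshold for the triangle removal
lemma and Roth's theorem from discrete Knapp caps}, preprint,
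arXiv:2612.35167.

\end{thebibliography}

\end{document}
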